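\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[french,english]{babel}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Algebraic harmonic tori, minimal tori and plane trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct infinitely many non-conformal harmonic maps from a torus to the $2$-sphere which are real algebraic and have no continuous symmetry. We determine all the smooth spectral curves of genus two which give algebraic maps: they are indexed by H-shaped plane trees. We deduce that no constant mean curvature torus of spectral genus two in the $3$-sphere is algebraic, and that Lawson's ruled surfaces are the only algebraic minimal tori of spectral genus at most two.

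\medskip
\noindent\textsc{R\'esum\'e.}
Nous construisons une infinit\'e d'applications harmoniques non conformes d'un tore vers la sph\`ere $S^2$ qui sont alg\'ebriques r\'eelles et sans sym\'etrie continue. Les courbes spectrales lisses de genre deux donnant de telles applications sont index\'ees par des arbres plans en forme de H. Nous en d\'eduisons qu'aucun tore \`a courbure moyenne constante de genre spectral deux dans $S^3$ n'est alg\'ebrique, et que les surfaces r\'egl\'ees de Lawson sont les seuls tores minimaux alg\'ebriques de genre spectral au plus deux.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected surface immersed in the unit sphere $S^3\subset\CC^2$. We call $M$ \emph{algebraic} if it lies in the zero set of a real polynomial which does not vanish identically on $S^3$. The problem of finding the algebraic minimal surfaces goes back to Hsiang \cite{Hsiang}. Apart from the great spheres, the only examples we know of are the ruled surfaces of Lawson \cite{Lawson},
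\[
\tau_{m,k}:\quad \im\big(z_1^k\,\bar z_2^{\,m}\big)=0,
\]
where $m\ge k\ge 1$ are coprime; $\tau_{1,1}$ is the Clifford torus. Perdomo \cite{Perdomo} showed that there is no other example of degree three, and Wang \cite{Wang} gave a local proof. Recently L.~Heller and S.~Heller \cite{HH} proved that the Lawson surfaces $\xi_{k,l}$ of higher genus are not algebraic. In this paper we study tori, with no bound on the degree.

A surface of constant mean curvature in $S^3=\mathrm{SU}_2$ has a left and a right Gauss map, and both are harmonic maps to $S^2$. There is a question of the same kind about a single harmonic map $n$ from a Riemann surface to $S^2$. Near a regular point, $n$ transports the conformal structure of its domain to the sphere, and we call $n$ \emph{algebraic} if the transported structure is given by algebraic functions (see Definition \ref{algdef}). Conformal maps and equivariant harmonic tori are algebraic for trivial reasons. As far as we know, it has not been decided whether any other harmonic torus is algebraic.

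By work of Pinkall and Sterling \cite{PS}, Hitchin \cite{Hitchin} and Bobenko \cite{Bobenko}, non-conformal harmonic tori in $S^2$ and constant mean curvature tori in $S^3$ are described by a hyperelliptic \emph{spectral curve}. In spectral genus at most one the torus has a continuous symmetry, and the minimal examples are those of Hsiang and Lawson \cite{HL}; see also \cite{KSS}. Carberry \cite{Carberry} showed that minimal tori exist in every spectral genus. The work closest to ours is that of McIntosh \cite{McIntosh}, who showed that a harmonic torus is the restriction of an algebraic map on a generalized Jacobian to a real two-parameter subgroup. In those terms, we ask when the Zariski closure of the subgroup is only a surface.

In Section \ref{trees} we answer this for smooth spectral curves of genus two. Theorem \ref{THM1} says that algebraic harmonic tori without continuous symmetry exist, and that their spectral data are in bijection with the triples of positive integers with no common factor. A triple gives the lengths of the branches of an H-shaped plane tree, and the harmonic map is written in terms of the Belyi polynomial of the tree. The link between logarithmic differentials and Pell equations is due to Abel \cite{Abel}, and the link with plane trees was developed by Pakovich \cite{Pakovich}; see also \cite{BG}. Dessins d'enfants have been used in a similar way to count Lam\'e equations with finite monodromy \cite{Dahmen}.

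In Section \ref{minimal} we return to $S^3$. The shape of the trees prevents the two Gauss maps of a surface from being algebraic at the same time. Hence no constant mean curvature surface of spectral genus two is algebraic (Theorem \ref{THM2}). Together with an elementary treatment of the symmetric case, this shows that the $\tau_{m,k}$ are the only algebraic minimal tori of spectral genus at most two (Theorem \ref{THM3}). We do not settle Hsiang's problem in spectral genus three or more. There we prove only a necessary condition on the branch points of a smooth spectral curve (Theorem \ref{THM4}).

\section{Harmonic maps and Killing fields}

We collect here what we need from the spectral theory of harmonic maps. Fuller accounts, with slightly different normalizations, are in \cite{Bobenko,BFPP,HKS}.

Let $u:\CC\to\RR$ be a solution of the sinh-Gordon equation
\begin{equation}\tag{$\star$}\label{sg}
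u_{z\bar z}+2\sinh 2u=0 .
\end{equation}
It is real analytic. For $\lambda\in\CC^*$ put $\alpha_\lambda=A\,dz+B\,d\bar z$, where
\[
A=\begin{pmatrix} u_z/2&\lambda^{-1}e^{u}\\ e^{-u}&-u_z/2\end{pmatrix},
\qquad
B=\begin{pmatrix} -u_{\bar z}/2&-e^{-u}\\ -\lambda e^{u}&u_{\bar z}/2\end{pmatrix}.
\]
Equation \eqref{sg} is the integrability condition for $dF_\lambda=F_\lambda\alpha_\lambda$. We take the solution with $F_\lambda(0)=1$, which has values in $\mathrm{SU}_2$ when $|\lambda|=1$. We write $\alpha_{jk}$ for the entries of $\alpha_\lambda$. The one we use most is
\[
\alpha_{21}(\lambda)=e^{-u}dz-\lambda e^{u}d\bar z .
\]
Let $\epsilon=\operatorname{diag}(i,-i)$, and identify $S^2$ with the adjoint orbit of $\epsilon$ in $\mathfrak{su}_2$.

\begin{fct}[\cite{Bobenko,Hitchin}]\label{frames}
Let $\lambda_0\ne\lambda_1$ be points of the unit circle.
\begin{enumerate}
\item The map $n=n_{\lambda_0}=F_{\lambda_0}\epsilon F_{\lambda_0}^{-1}$ is harmonic, and
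\[
\langle n_z,n_z\rangle=-4/\lambda_0,\qquad \langle n_z,n_{\bar z}\rangle=4\cosh 2u .
\]
Up to rotation, every non-conformal harmonic torus in $S^2$ arises in this way from a doubly periodic $u$.
\item The map $x=F_{\lambda_0}F_{\lambda_1}^{-1}$ is a conformal immersion in $S^3$ with constant mean curvature and unit normal $N=F_{\lambda_0}\epsilon F_{\lambda_1}^{-1}$. Its Hopf differential is a non-zero constant multiple of $dz^2$, and it is minimal exactly when $\lambda_1=-\lambda_0$. Up to isometry, every immersed torus of constant mean curvature arises in this way from a doubly periodic $u$.
\end{enumerate}
\end{fct}

The two Gauss maps of $x$ are $Nx^{-1}=n_{\lambda_0}$ and $x^{-1}N=n_{\lambda_1}$.

\begin{defn}\label{algdef}
The harmonic map $n_{\lambda_0}$ is \emph{algebraic} if its components and all their partial derivatives generate a field of transcendence degree at most two over $\CC$.
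\end{defn}

For a map with a regular point this agrees with the description in the introduction. Indeed, if the conformal structure is algebraic in the coordinates of $S^2$, then so is the Hopf differential, and hence so are the vector fields $\partial_z$ and $\partial_{\bar z}$. Conversely, if the transcendence degree is two, then $n_z$ is an algebraic function of $n$.

\begin{lem}\label{gauss}
If the surface $x=F_{\lambda_0}F_{\lambda_1}^{-1}$ is algebraic, then $n_{\lambda_0}$ and $n_{\lambda_1}$ are algebraic.
\end{lem}

\begin{proof}
Use two components of $x$ as local coordinates. In these coordinates $x$, $N$ and the two fundamental forms are algebraic. So the Hopf differential is algebraic, and so are $\partial_z$ and $\partial_{\bar z}$. Thus $Nx^{-1}$, $x^{-1}N$ and all their derivatives are algebraic functions of two variables.
\end{proof}

For a polynomial $p(\lambda)$, let $\bar p$ be the polynomial with conjugate coefficients.

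\begin{defn}\label{killing}
A \emph{Killing field of degree $g$} for $u$ is a solution of $d\xi=[\xi,\alpha_\lambda]$ of the form
\[
\xi=\begin{pmatrix}p&\lambda^{-1}q\\ r&-p\end{pmatrix},
\]
where, for each $z$, $p,q,r$ are polynomials in $\lambda$ such that
\begin{enumerate}
\item $p(\lambda)=-\lambda^{g-1}\bar p(1/\lambda)$ and $r(\lambda)=-\lambda^g\bar q(1/\lambda)$;
\item $q(0)\neq0$, and $\xi(\lambda)\ne0$ for every $\lambda\in\CC^*$.
\end{enumerate}
When such a field exists we say that $u$, and the maps of Fact \ref{frames}, have \emph{spectral genus} $g$.
\end{defn}

\begin{fct}[\cite{PS,Hitchin}, see also \cite{HKS}]\label{finite}
Every doubly periodic solution of \eqref{sg} has a Killing field, and it is unique up to a real factor.
\end{fct}

\begin{fct}[\cite{BFPP,BP}]\label{symes}
Let $\xi^0$ be given by polynomials $p,q,r$ with constant coefficients which satisfy (1) and (2) of Definition \ref{killing}, and assume $q(0)/r(0)>0$. Then there is a solution of \eqref{sg} on $\CC$ with a Killing field whose value at $z=0$ is $\xi^0$.
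\end{fct}

In Fact \ref{symes}, $F_\lambda$ is the unitary factor in the Iwasawa decomposition of the loop $\exp(z\xi^0/c)$, where $c^2=q(0)r(0)$ and $q(0)/c>0$.

We will use two entries of the equation $d\xi=[\xi,\alpha_\lambda]$, namely
\begin{equation}\label{lax}
dr=2r\,\alpha_{11}-2p\,\alpha_{21},\qquad dp=\lambda^{-1}q\,\alpha_{21}-r\,\alpha_{12}.
\end{equation}
The polynomial
\[
a(\lambda)=-\lambda\det\xi=\lambda p^2+qr
\]
does not depend on $z$. Write $p_k,q_k,r_k,a_k$ for the coefficients of $\lambda^k$. The term in $\lambda^{-1}$ of the second equation in \eqref{lax} gives $q_0e^{-u}=r_0e^u$. Since $q_0r_0=a_0$, there is a constant $c\neq0$ such that
\begin{equation}\label{ends}
q_0=ce^{u},\qquad r_0=ce^{-u},\qquad r_g=-\bar c\,e^{u},\qquad p_0=c\,u_z .
\end{equation}
The last relation comes from the first equation in \eqref{lax} at $\lambda=0$. On the unit circle we have $|r|=|q|$ and
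\begin{equation}\label{bounded}
a=-\lambda^g\big(|p|^2+|q|^2\big).
\end{equation}
So $a$ has $2g$ roots in $\CC^*$, counted with multiplicity. They are symmetric under $\lambda\mapsto1/\bar\lambda$, and none lies on the unit circle.

The \emph{spectral curve} is $y^2=\lambda a(\lambda)$. We call it \emph{smooth} if $a$ has simple roots. In all cases $\Sigma$ denotes its nonsingular projective model, which is connected because $\lambda=0$ is a branch point.

\section{Logarithmic differentials}

Throughout this section $u$ has a Killing field of degree $g\ge2$. We fix $\lambda_0$ on the unit circle and write $n=n_{\lambda_0}$.

\subsection{Separation of variables}
The roots of $r$ satisfy equations of the type known as Dubrovin's equations. We derive them in our normalization.

\begin{lem}\label{roots}
\begin{enumerate}
\item The coefficients of $\xi$ are polynomials in $e^{\pm u}$ and the derivatives of $u$ of positive order.
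\item On some disc in $\CC$, the polynomial $r$ has $g$ distinct roots $\mu_1,\dots,\mu_g$, which are real analytic functions with $\mu_j\ne\lambda_0$, $p(\mu_j)\neq0$ and
\begin{equation}\label{dub}
\frac{d\mu_j}{p(\mu_j)}=\frac{2\,\alpha_{21}(\mu_j)}{r'(\mu_j)} .
\end{equation}
Here $r'=\partial r/\partial\lambda$. Moreover $d\mu_1\wedge d\mu_2\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1) we argue by induction on $k$, starting from \eqref{ends}. For $k\ge1$ we have
\[
e^{-u}q_k-e^ur_k=(p_{k-1})_z,\qquad c\,(e^{-u}q_k+e^ur_k)=a_k-\cdots,
\]
where the dots involve only coefficients of index less than $k$. These equations determine $q_k$ and $r_k$. Then $2e^{-u}p_k=u_zr_k-(r_k)_z$ determines $p_k$.

For (2), choose a disc on which the roots of $r$ have constant multiplicities, so that they are analytic. Let $\mu$ be one of them; it is non-zero by \eqref{ends}. Differentiating $r(\mu)=0$ and using \eqref{lax}, we get
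\[
r'(\mu)\,d\mu=2p(\mu)\,\alpha_{21}(\mu).
\]
Suppose that $p(\mu)$ vanishes identically. Then $a(\mu)=0$, so $\mu$ is constant, and the second equation in \eqref{lax} gives $q(\mu)=0$. Thus $\xi(\mu)=0$, which is excluded. So on a smaller disc $p(\mu)\neq0$, and therefore $r'(\mu)\ne0$ and $d\mu\neq0$. Shrinking once more, we have $\mu\neq\lambda_0$. The last claim follows from $\alpha_{21}(\mu_1)\wedge\alpha_{21}(\mu_2)=(\mu_1-\mu_2)\,dz\wedge d\bar z$.
\end{proof}

We work on this disc from now on. Since $a(\mu_j)=\mu_jp(\mu_j)^2$, the points
\[
P_j=(\mu_j,y_j),\qquad y_j=\mu_j\,p(\mu_j),
\]
lie on $\Sigma$. Let $\pm\nu$ be the eigenvalues of $\xi(\lambda_0)$, so that $\nu^2=a(\lambda_0)/\lambda_0\ne0$. Consider the following differentials on $\Sigma$:
\[
\eta_{\lambda_0}=\frac{\nu\,\lambda\,d\lambda}{(\lambda-\lambda_0)\,y},\qquad
\omega_k=\frac{\lambda^k\,d\lambda}{y}\quad(0\le k\le g-1).
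\]
The first has residues $\pm1$ over $\lambda_0$ and vanishes over $0$ and $\infty$.

By Definition \ref{killing}(1), the value of $\xi(\lambda_0)$ at $z=0$ is a scalar multiple of a skew-Hermitian matrix. Let $e^\pm$ be orthonormal eigenvectors for $\pm\nu$, and put
\[
\psi^\pm=F_{\lambda_0}^{-1}e^\pm,\qquad \Phi=\psi_2^+/\psi_2^- .
\]
The components $\psi_2^\pm$ are the Hermitian products of $e^\pm$ with the second column of $F_{\lambda_0}$, which spans an eigenline of $n$. So $\Phi$ is a stereographic coordinate of $n$. The next formula is an explicit version of the description in \cite{McIntosh}.

\begin{prop}\label{formula}
We have
\begin{equation}\label{abel}
\frac{d\Phi}{\Phi}=\sum_{j=1}^g P_j^*\eta_{\lambda_0}.
\end{equation}
Moreover $\sum_jP_j^*\omega_k$ equals $-2\,dz/c$ for $k=0$, equals $2\,d\bar z/\bar c$ for $k=g-1$, and vanishes for $0<k<g-1$.
\end{prop}

\begin{proof}
Set $\lambda=\lambda_0$. We have $\xi\psi^\pm=\pm\nu\psi^\pm$ and $r(\lambda_0)\ne0$, so $\psi_2^\pm\neq0$ and $\psi_1^\pm/\psi_2^\pm=(p\pm\nu)/r$. Since $d\psi^\pm=-\alpha_{\lambda_0}\psi^\pm$,
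\[
\frac{d\psi_2^\pm}{\psi_2^\pm}=\alpha_{11}-\frac{p\pm\nu}{r}\,\alpha_{21},
\qquad\text{hence}\qquad
\frac{d\Phi}{\Phi}=-2\nu\,\frac{\alpha_{21}(\lambda_0)}{r(\lambda_0)} .
\]
As a polynomial in $\lambda$, the form $\alpha_{21}$ has degree $1<g$. Partial fractions and \eqref{dub} therefore give
\[
\frac{2\,\alpha_{21}(\lambda)}{r(\lambda)}=\sum_j\frac{\mu_j\,d\mu_j}{(\lambda-\mu_j)\,y_j},
\]
and \eqref{abel} follows. By \eqref{dub} again, $\sum_jP_j^*\omega_k$ is the sum of the residues at the $\mu_j$ of $2\lambda^{k-1}\alpha_{21}(\lambda)/r(\lambda)$. The only other residues are at $0$ when $k=0$, and at $\infty$ when $k=g-1$. By \eqref{ends} they are $2\,dz/c$ and $-2\,d\bar z/\bar c$.
\end{proof}

\subsection{A criterion in genus two}
We say that a differential $\eta$ on a compact Riemann surface is \emph{logarithmic} if $\ell\eta=df/f$ for some integer $\ell\geq1$ and some meromorphic function $f$. Its residues are then rational and its periods lie in $2\pi i\QQ$. If a germ of $\exp\int\eta$ is an algebraic function, then $\eta$ is logarithmic: take for $f$ the norm of that function.

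\begin{prop}\label{criterion}
Assume $g=2$. Then $n_{\lambda_0}$ is algebraic if and only if $\eta_{\lambda_0}$ is logarithmic.
\end{prop}

\begin{proof}
Let $K$ be the field generated by $n$ and its derivatives. It contains $\cosh2u$. By Lemma \ref{roots}, the functions $\mu_1,\mu_2$ are algebraic over $K$ and algebraically independent over $\CC$.

Suppose that $n$ is algebraic. Then $\Phi$ satisfies a non-trivial polynomial equation over $\CC[\mu_1,\mu_2]$. By \eqref{abel} we have $\Phi=E_1(\mu_1)E_2(\mu_2)$ locally, where $E_j$ is a germ of $\exp\int\eta_{\lambda_0}$ at $P_j$. Since $d\mu_1\wedge d\mu_2\ne0$, the image of $(\mu_1,\mu_2)$ is a totally real surface in $\CC^2$. So the equation holds identically in the two complex variables $\mu_1,\mu_2$. Giving $\mu_2$ a general value, we see that $E_1$ is algebraic.

Conversely, suppose that $\ell\eta_{\lambda_0}=df/f$. Then
\begin{equation}\label{product}
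\Phi^{\ell}=\mathrm{const}\cdot f(P_1)f(P_2).
\end{equation}
Let $L$ consist of the quotients of real analytic functions on the disc which are algebraic over $\CC(\mu_1,\mu_2)$. This field contains $y_1$, $y_2$ and $\Phi$. It contains $e^u$, because $\mu_1\mu_2=r_0/r_2=-(c/\bar c)e^{-2u}$. By \eqref{dub} it is stable under $\partial_z$ and $\partial_{\bar z}$, so it contains the derivatives of $u$. Conjugating Lemma \ref{roots}(1), we find that it contains $\bar\mu_1$ and $\bar\mu_2$, and hence $\bar\Phi$. Therefore $K\subset L$.
\end{proof}

It is convenient to replace $\lambda$ by
\[
X=i\,\frac{\lambda_0+\lambda}{\lambda_0-\lambda}.
\]
This sends $0,\infty,\lambda_0$ to $i,-i,\infty$ and the unit disc to the upper half-plane. Let $R(X)$ be the monic polynomial of degree $2g$ whose roots are the images of the roots of $a$. It is real, positive on $\RR$, and non-zero at $\pm i$. We call it the \emph{branch polynomial} of $n_{\lambda_0}$. When $g=2$ we have
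\begin{equation}\label{square}
\eta_{\lambda_0}^2=\frac{X^2+1}{R(X)}\,dX^2 ,
\end{equation}
because the two sides have the same divisor on the sphere and the same leading term at their double pole over $\lambda_0$.

\section{Harmonic tori of spectral genus two and plane trees}\label{trees}

Given positive integers $l_0,l_1,l_2$, let $H(l_0,l_1,l_2)$ be the following plane tree. Start with a vertical path of $l_0$ edges, the \emph{bar}. To its upper end attach two paths, the \emph{legs}, with $l_1$ edges on the left and $l_2$ edges on the right. To its lower end attach their mirror images in the horizontal line through the middle of the bar. This tree has two vertices of valence three and four leaves. We will associate with it a real quartic $R_{l_0,l_1,l_2}$, and prove the following result.

\begin{thm}\label{THM1}
\begin{enumerate}
\item A harmonic map $n_{\lambda_0}$ with a smooth spectral curve of genus two is algebraic if and only if its branch polynomial is $R_{l_0,l_1,l_2}$ for a triple with $\gcd(l_0,l_1,l_2)=1$. The branch polynomial determines the triple.
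\item Every triple occurs.
\item These algebraic maps are doubly periodic and have no continuous symmetry.
\end{enumerate}
In particular there are infinitely many geometrically distinct algebraic harmonic tori in $S^2$ which are neither conformal nor equivariant.
\end{thm}

\subsection{Shabat polynomials}
A \emph{Shabat polynomial} is a non-constant polynomial whose critical values lie in $\{-1,1\}$. We need the following form of the Riemann existence theorem.

\begin{fct}[{\cite[Section 2.2]{LZ}}]\label{shabat}
If $T$ is a Shabat polynomial, then $T^{-1}([-1,1])$ is a plane tree with vertex set $T^{-1}(\{-1,1\})$, and the valence of a vertex is the local degree of $T$ there. Every plane tree with at least one edge arises in this way. An orientation preserving isomorphism between two such trees is induced by a complex affine map.
\end{fct}

Let $T$ be a Shabat polynomial for $H(l_0,l_1,l_2)$, and let $\Gamma=T^{-1}([-1,1])$. We normalize the variable so that the upper and lower ends of the bar are $i$ and $-i$. Define $R_{l_0,l_1,l_2}$ to be the monic quartic whose roots are the four leaves of $\Gamma$.

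The mirror symmetry of the tree, followed by complex conjugation, is an orientation preserving isomorphism from $\Gamma$ to $\bar\Gamma$ which fixes $i$ and $-i$. By Fact \ref{shabat} it is induced by the identity. So conjugation preserves $\Gamma$ and acts on it as the mirror symmetry, which fixes no leaf. Hence $R_{l_0,l_1,l_2}$ is real and has no real root.

Composing $T$ with the Chebyshev polynomial of degree $k$ divides each edge of $\Gamma$ into $k$ edges. So $R_{l_0,l_1,l_2}$ depends only on the ratio $l_0:l_1:l_2$.

\begin{prop}\label{pell}
Let $R$ be a monic real quartic with simple non-real roots and $R(i)\neq0$. Let $\eta$ be a square root of $(X^2+1)\,dX^2/R$ on the curve $Y^2=(X^2+1)R$. Then $\eta$ is logarithmic if and only if $R=R_{l_0,l_1,l_2}$ for some triple. In that case
\begin{enumerate}
\item $R$ determines the ratio $l_0:l_1:l_2$;
\item there is an arc in the open upper half-plane from $i$ to a root of $R$ along whose interior $\eta$ is purely imaginary and does not vanish.
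\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $\ell\eta=df/f$, and let $\sigma$ be the hyperelliptic involution. Since $\sigma^*\eta=-\eta$, we may scale $f$ so that $\sigma^*f=1/f$. The only zero and the only pole of $f$ lie over $X=\infty$, and they have order $\ell$. So $T=(f+1/f)/2$ is a polynomial in $X$ of degree $\ell$, and
\begin{equation}\label{cheb}
\frac{(T')^2}{T^2-1}=\ell^2\,\frac{X^2+1}{R}.
\end{equation}
Let $e$ be the local degree of $T$ at a point of $\CC$. The left side of \eqref{cheb} has order $e-2$ there if $T=\pm1$, and order $2e-2$ otherwise. The right side has order $1$ at $\pm i$, order $-1$ at the roots of $R$, and order $0$ elsewhere. Hence $T$ is a Shabat polynomial. In its tree $\Gamma$ the points $\pm i$ have valence three, the roots of $R$ are leaves, and all other vertices have valence two. So $\Gamma$ consists of a bar from $i$ to $-i$ with two legs at each end.

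We have $f=\pm1$ at every Weierstrass point. Therefore
\[
\Gamma=\{|f|=1\}=\Big\{X:\ \re\int_{i}^X\eta=0\Big\}=\Big\{X:\ \re\int_{-i}^X\eta=0\Big\},
\]
and every edge has length $\pi/\ell$ for $|\eta|$. As $R$ is real, conjugation preserves $\Gamma$ and these lengths. It exchanges $i$ and $-i$, so it reverses the bar and carries the legs at $i$ to the legs at $-i$. It follows that $\Gamma$ is some $H(l_0,l_1,l_2)$, and that $R=R_{l_0,l_1,l_2}$.

The ratio $l_0:l_1:l_2$ is the ratio of the lengths of the bar and of the two legs at $i$, taken in their cyclic order. This gives (1). No point of a leg is fixed by conjugation, so the legs at $i$ stay in the open upper half-plane. Along them $|f|=1$, and $\eta$ vanishes only over $\pm i$. This gives (2).

Conversely, let $R=R_{l_0,l_1,l_2}$, and let $T$ be the corresponding Shabat polynomial, of degree $\ell$. Then \eqref{cheb} holds, as one sees by comparing zeros, poles and leading coefficients. So $f=T+\sqrt{T^2-1}$ is meromorphic on the curve, and $df/f=\pm\ell\eta$.
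\end{proof}

\subsection{The classification}
We can now prove the theorem.

\begin{proof}[Proof of Theorem \ref{THM1}]
Part (1) follows from Proposition \ref{criterion}, equation \eqref{square} and Proposition \ref{pell}.

For (2), let $\beta_1,\beta_2$ be the points of the unit disc corresponding to the roots of $R_{l_0,l_1,l_2}$ in the upper half-plane. They are distinct and non-zero. Put
\[
p=0,\qquad q=\gamma(\lambda-\beta_1)(\lambda-\beta_2),\qquad r=-\bar\gamma(1-\bar\beta_1\lambda)(1-\bar\beta_2\lambda),
\]
where $\gamma\ne0$ is chosen so that $q(0)/r(0)>0$. Fact \ref{symes} gives a solution of \eqref{sg} with $a=qr$, and $n_{\lambda_0}$ has the required branch polynomial.

For (3), consider the map $\iota=(\xi,F_{\lambda_0})$ from $\CC$ to a finite dimensional real vector space. It is bounded, by \eqref{bounded}. By \eqref{ends}, the matrices $A$ and $B$ are linear functions of the coefficients of $\xi$ and their conjugates. So $\iota$ satisfies an autonomous system of differential equations, and it induces an injective map on $\CC/\Lambda$, where $\Lambda$ is its group of periods.

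\medskip
\noindent\textbf{Claim.} There is $\delta>0$ such that $|d\xi|\ge\delta\,|dz|$ on $\CC$.

\begin{proof}[Proof of Claim]
Otherwise, by compactness, there are a point $\xi^*$ in the closure of the image of $\xi$ and a number $w\neq0$ such that $\xi^*$ commutes with the corresponding matrix $M=wA+\bar wB$. Since $a$ has simple roots, $\xi^*$ has no zero in $\CC^*$. So $M=h\,\xi^*$ with $h$ holomorphic on $\CC^*$. Let $r^*$ be the lower left entry of $\xi^*$. As $a_0a_4\ne0$, it has two roots in $\CC^*$, counted with multiplicity. But $M_{21}=h\,r^*$ is a non-zero polynomial of degree one. This is a contradiction.
\end{proof}

The conjugation by $F_{\lambda_0}$ sends $\epsilon$ to $n$ and $[A,\epsilon]$ to $n_z$, and the matrices $\epsilon$, $[A,\epsilon]$ generate $\mathfrak{sl}_2$. So the entries of $F_{\lambda_0}$ are algebraic over the field generated by $n$ and its derivatives. By Lemma \ref{roots}(1), so are the coefficients of $\xi$. Thus the image of $\iota$ is a bounded subset of a real algebraic set of dimension two, and it has finite area. By the Claim, $\Lambda$ is discrete and $\CC/\Lambda$ has finite area. So $\Lambda$ is a lattice, and $n$ is defined on the torus $\CC/\Lambda$.

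A one-parameter group of conformal transformations of this torus consists of translations. If $n$ were equivariant for such a group, then its energy density would be invariant, and hence so would $u$. By Lemma \ref{roots}(1) the functions $\mu_1,\mu_2$ would be invariant too, which contradicts $d\mu_1\wedge d\mu_2\neq0$.

Finally, fix $\lambda_0$. The Hopf differential of a harmonic torus determines $z$ up to translations and finitely many linear changes, and its energy density determines $u$ up to sign. By Fact \ref{finite}, a given torus comes from only finitely many triples.
\end{proof}

\section{Algebraic tori in the three-sphere}\label{minimal}

\subsection{Spectral genus at most two}
By Theorem \ref{THM1}, one Gauss map of a surface of spectral genus two may be algebraic. We now show that the two cannot both be. The spectral curve may be singular here, and no periodicity is assumed.

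\begin{thm}\label{THM2}
If $u$ has spectral genus two, then $n_\lambda$ is algebraic for at most one $\lambda$ on the unit circle. Consequently, no surface of constant mean curvature and spectral genus two in $S^3$ is algebraic.
\end{thm}

\begin{proof}
Suppose that $n_{\lambda_0}$ and $n_{\lambda_1}$ are algebraic and $\lambda_0\ne\lambda_1$. By Proposition \ref{criterion}, both $\eta_{\lambda_0}$ and $\eta_{\lambda_1}$ are logarithmic. Use the coordinate $X$ attached to $\lambda_0$, and let $b=X(\lambda_1)\in\RR$. As for \eqref{square}, comparing divisors and leading terms gives
\begin{equation}\label{ratio}
\eta_{\lambda_1}=\frac{C}{X-b}\,\eta_{\lambda_0},\qquad C^2=\frac{R(b)}{b^2+1}.
\end{equation}
In particular $C$ is real and non-zero.

Assume first that $R$ has a multiple root. Then $R=(X-w)^2(X-\bar w)^2$ with $w\notin\RR$ and $w\ne\pm i$. At a point of $\Sigma$ over $w$ both differentials have a simple pole. The two residues are non-zero rational numbers, but their ratio $C/(w-b)$ is not real. This is a contradiction.

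Now assume that $R$ has simple roots. Let $\gamma$ be a lift to $\Sigma$ of the arc of Proposition \ref{pell}(2). It joins two Weierstrass points, so $2\int_\gamma\eta_{\lambda_1}$ is a period of $\eta_{\lambda_1}$, and is therefore purely imaginary. We may orient $\gamma$ so that $\eta_{\lambda_0}=i\,|\eta_{\lambda_0}|$ along it. Then \eqref{ratio} gives
\[
\re\int_\gamma\eta_{\lambda_1}=C\int_\gamma\frac{\im X}{|X-b|^2}\,|\eta_{\lambda_0}|\neq0 ,
\]
since $\im X>0$ on $\gamma$. This is again a contradiction. The last assertion follows from Lemma \ref{gauss}.
\end{proof}

In lower genus we use the reduction of Hsiang and Lawson \cite{HL} to a quadrature.

\begin{prop}\label{equiv}
A connected algebraic minimal surface in $S^3$ which is everywhere tangent to a non-zero Killing vector field of $S^3$ is congruent to an open part of a great sphere or of some $\tau_{m,k}$.
\end{prop}

\begin{proof}
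By analyticity it is enough to argue on an open subset. After an isometry, the vector field generates the group $(z_1,z_2)\mapsto(e^{imt}z_1,e^{ikt}z_2)$, with $m\ge k\geq0$ and $m>0$. Put $s=|z_1|^2$. If $s$ is constant on the surface, we have the Clifford torus. So assume that it is not.

The Zariski closure of the surface is invariant under the closure of the group. If $k/m$ were irrational, it would contain an open subset of $S^3$. So we may take $m$ and $k$ to be coprime integers. If $m=k$, the surface is the preimage of a geodesic under the Hopf map, which is again a Clifford torus. Assume then that $m>k$, and put
\[
\theta=k\arg z_1-m\arg z_2,\qquad v=s(1-s),\qquad W=k^2(1-s)+m^2s .
\]
On an open subset the surface has an equation $\theta=\vartheta(s)$.

The gradients of $s$ and $\theta$ are orthogonal, with squared norms $4v$ and $W/v$. The volume form of $S^3$ is a constant multiple of $ds\wedge d\arg z_1\wedge d\arg z_2$. The level sets of $\theta-\vartheta(s)$ are congruent, hence all minimal, so their unit normal field $N$ has divergence zero. The components of $N$ depend only on $s$, so this says that
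\[
ds(N)=\frac{-4v\,\vartheta'}{\sqrt{W/v+4v\,\vartheta'^2}}
\]
is a constant, which we write as $-2\kappa$. Thus $4v^2(v-\kappa^2)\vartheta'^2=\kappa^2W$. If $\kappa=0$, then $\theta$ is constant on the surface. This gives $\tau_{m,k}$, or a great sphere when $k=0$.

Suppose that $\kappa\ne0$. Then $\kappa^2<v\le1/4$ on the surface, and
\[
d\vartheta=\pm\frac{\kappa\sqrt W\,ds}{2v\sqrt{v-\kappa^2}}
\]
is a differential on the curve $E$ with equation $Y^2=W(v-\kappa^2)$. The functions $s$ and $e^{2i\theta}$ are rational on the surface and constant on the orbits, whereas $z_1$ is not constant on the orbits. Since the surface is algebraic, $s$ and $e^{2i\theta}$ must be algebraically dependent. So $i\,d\vartheta$ is logarithmic, and all periods of $d\vartheta$ are real.

Now consider the line $s=\frac12+it$, $t\in\RR$. On it $v=\frac14+t^2>\kappa^2$ and $\re W>0$, so we can choose a lift to $E$ with $\sqrt{v-\kappa^2}>0$ and $\re\sqrt W>0$. The polynomial $W(v-\kappa^2)$ has degree three. So $E$ has a single point over $s=\infty$, where $d\vartheta$ is regular, and the lift is a closed path. The imaginary part of the corresponding period is
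\[
\pm\frac\kappa2\int_{\RR}\frac{\re\sqrt W}{v\sqrt{v-\kappa^2}}\,dt\ne0 .
\]
This is a contradiction.
\end{proof}

\begin{thm}\label{THM3}
The image of an algebraic minimal torus of spectral genus at most two in $S^3$ is congruent to some $\tau_{m,k}$.
\end{thm}

\begin{proof}
By Theorem \ref{THM2} we have $g\le1$. If $g=0$ then $p=0$, so $u$ is constant by \eqref{ends}. If $g=1$ then $p_0=-\bar p_0$, so $c\,u_z+\bar c\,u_{\bar z}=0$. In both cases $\alpha_\lambda$ is invariant under a one-parameter group of translations of $\CC$. These translations multiply each $F_\lambda$ on the left by constant matrices, so they act on $x$ through isometries of $S^3$. Proposition \ref{equiv} now applies.
\end{proof}

\subsection{Arbitrary spectral genus}
In higher genus the argument gives a necessary condition only.

\begin{thm}\label{THM4}
Suppose that $n_{\lambda_0}$ is algebraic and has a smooth spectral curve of genus $g\ge2$. Then $i$ lies in the interior of the convex hull of the roots of its branch polynomial.
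\end{thm}

\begin{proof}
The $\omega_k$ form a basis of the holomorphic differentials on $\Sigma$. So there are unique constants $\kappa_k$ such that all periods of
\[
\tilde\eta=\eta_{\lambda_0}+\sum_k\kappa_k\omega_k
\]
are purely imaginary. The proof has two steps.

\medskip
\noindent\emph{Step 1: $\tilde\eta$ vanishes over $\lambda=0$ and $\lambda=\infty$.}
By Lemma \ref{roots}, the field generated by $\Phi$ and the $\mu_j,y_j$ has transcendence degree two. Let $S$ be a smooth complex projective surface with this function field, chosen so that the $P_j$ are morphisms $S\to\Sigma$. A rational $1$-form on $S$ is a combination of $d\mu_1$ and $d\mu_2$, so it is zero if it vanishes on our disc.

By Proposition \ref{formula}, the holomorphic forms $\zeta=\sum_jP_j^*\omega_0$ and $\zeta'=\sum_jP_j^*\omega_{g-1}$ on $S$ are linearly independent, and
\[
\sum_jP_j^*\tilde\eta-\frac{d\Phi}{\Phi}=\kappa_0\,\zeta+\kappa_{g-1}\,\zeta' .
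\]
Every loop in $S$ can be moved off the poles of the terms on the left. So the right side is a holomorphic form with purely imaginary periods, and it is zero. Thus $\kappa_0=\kappa_{g-1}=0$. The remaining terms of $\tilde\eta$ all vanish over $0$ and $\infty$.

\medskip
\noindent\emph{Step 2: the convex hull.}
We use the symmetry property of extremal continua, in the form familiar from the work of Stahl \cite{Stahl}. Write $\tilde\eta^2=Q(X)\,dX^2$. The poles of the rational function $Q$ are among the roots of $R$, and $Q\sim X^{-2}$ at infinity. By Step 1, $Q(i)=0$. The function
\[
G(X)=\Big|\re\int_i^X\tilde\eta\,\Big|
\]
is well defined, continuous and subharmonic on $\CC$, and $G=\log|X|+O(1)$ at infinity. Its zero set $\Gamma$ is compact, and
\[
G(X)=\int\log|X-t|\,d\varrho(t)+\mathrm{const}
\]
for a probability measure $\varrho$ carried by $\Gamma$.

Near a point of $\Gamma$ where $Q$ has order $k\ge0$, the set $\Gamma$ consists of $k+2$ arcs issuing at equal angles. These arcs lie in the support of $\varrho$. If $k\ge1$, the point is therefore interior to the convex hull of $\Gamma$. This applies to $i$, and it also shows that $\varrho$ is not carried by a line.

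It remains to show that every extreme point of the convex hull of $\Gamma$ is a root of $R$. Suppose that one is not. After a rigid motion of the plane, we may assume that it is $0$ and that $\Gamma\subset\{\re t\le0\}$. By the previous paragraph $Q$ has order $0$ there, so $G(X)=|\re(\gamma X)|+O(|X|^2)$ for some constant $\gamma$. Hence, as $\varepsilon\to0^+$,
\[
\frac{G(\varepsilon)-G(-\varepsilon)}{\varepsilon}
=\int\frac1\varepsilon\log\frac{|\varepsilon-t|}{|\varepsilon+t|}\,d\varrho(t)\longrightarrow0 .
\]
The integrand is non-negative and tends to $-2\re t/|t|^2$ for $t\neq0$. By Fatou's lemma $\varrho$ is carried by the imaginary axis, which is a contradiction.
\end{proof}

\begin{cor}
Let $x=F_{\lambda_0}F_{\lambda_1}^{-1}$ be an algebraic surface of constant mean curvature with a smooth spectral curve of genus at least two. Then each of the discs $|\lambda-\lambda_0/2|<1/2$ and $|\lambda-\lambda_1/2|<1/2$ contains a root of $a$, and the roots of $a$ do not all lie on a line through the origin.
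\end{cor}

\begin{proof}
By Lemma \ref{gauss} we may apply Theorem \ref{THM4} to both Gauss maps. Some root of $R$ must satisfy $\im X>1$, and this is the condition $|\lambda-\lambda_0/2|<1/2$. The same holds for $\lambda_1$. A line through the origin becomes a line or a circle through $i$ in the coordinate $X$, and $i$ is not interior to the convex hull of such a set.
\end{proof}

We end with the smallest of the algebraic harmonic tori of Theorem \ref{THM1}.

\begin{exam}
The tree $H(1,1,1)$ has the Shabat polynomial
\[
T=\frac{3X^5+10X^3+15X}{8i}.
\]
Indeed $T'=15(X^2+1)^2/(8i)$ and $T(\pm i)=\pm1$. The identity
\[
(3X^5+10X^3+15X)^2+64=(X^2+1)^3(9X^4+33X^2+64)
\]
shows that $9R_{1,1,1}=9X^4+33X^2+64$. Taking $\lambda_0=1$, we obtain the spectral curve
\[
y^2=-\lambda\,(10\lambda^4-55\lambda^3+126\lambda^2-55\lambda+10).
\]
By \eqref{product}, the harmonic torus $n_1$ is given in a stereographic coordinate by
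\[
\Phi^5=\mathrm{const}\cdot f(P_1)f(P_2),\qquad f=T\pm\sqrt{T^2-1}.
\]
By Theorem \ref{THM2}, no other member $n_\lambda$ of its associated family is algebraic.
\end{exam}

\end{document}
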